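# Optimal quantum gates through resistive wires for the trapped electron quantum computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest error that Johnson noise imposes on a phase gate between two wire-coupled electron spins. For a passive reciprocal link with impedance matrix $Z$, fixed traps and thermal motion suffice to reach an error $(\pi/2)(2\bar n+1)\sqrt{\det \mathrm{Re}\,Z}/|Z_{12}|$. Minimized over frequency, this is optimal to leading order among all linear local control schemes. For a normal conducting wire, it improves the figure of merit of Marzoli et al. by a factor that can be arbitrarily large. The capacitance of the trap electrodes drops out, a single lumped resistor sets no limit, and the error along a bus grows linearly instead of quadratically with length. For symmetric links with white noise we also find the optimum at every finite gate time.

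## 1 Introduction

*Wire coupling and its noise limit:* Trapped charges can interact through a wire that joins two trap electrodes [3]. Marzoli et al. [1] use this coupling in an array of single-electron Penning traps. Following Zurita-Sánchez and Henkel [2], they rate it by the number of SWAP operations per decoherence time,

$$N_{\max}=\frac{\Omega}{\pi\gamma_z}\approx\frac{3\hbar}{4\pi k_BT\,R_w(2C_0+C_w)} .\tag{1}$$

Here $\Omega$ is the exchange frequency and $\gamma_z$ is the heating rate of one electron. The wire has resistance $R_w$ and capacitance $C_w$, and each electrode has capacitance $C_0$. Equation (1) is large for a short gold wire. It falls to about ten when a 100 Ω switch is inserted, and it decreases quadratically with the length of a bus.

*Earlier approaches:* The analysis for ions in Ref. [4] also compares the exchange time with the heating time of one particle. Wire coupling of ions has since been observed [5]. Other proposals use superconducting lines [6] or electrons as intermediaries between ions [7]. Papa et al. [8] derive the correlated noise of a conducting wire and study steady-state entanglement under continuous measurement.

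Several of our ingredients are known:

- Gates driven by spin-dependent forces tolerate thermal motion [9,10], and their heating error has been optimized for a single mode [13].
- Correlated noise can spare a normal mode [11], and dark modes protect lossy microwave links [12].
- White force noise sets a threshold for generating entanglement [14,15].
- The circuit invariant that appears below governs the efficiency of power transfer [16,17].

To our knowledge, the optimal gate error through a lossy link has not been determined before.

*Main result:* We show that Eq. (1) can be replaced by

$$N_{\rm opt}=\frac{|Z_{12}|}{\pi(2\bar n+1)\sqrt{\det\mathrm{Re}\,Z}}\;\simeq\;\frac{\hbar}{2\pi k_BT\,R_w\,\Delta C},\tag{2}$$

where $\bar n$ is the thermal occupation at the drive frequency. A maximally entangling spin gate then has error $1/(2N_{\rm opt})$. The second form holds for a wire at low frequency. In it, $\Delta C$ is the standard deviation of the capacitance accumulated along the wire, weighted by resistance. It is independent of $C_0$ and vanishes if the resistance is concentrated at one point.

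*Outline:* Section 2 describes the link. Section 3 constructs the gate and proves its optimality. Section 4 treats wires and trap arrays, and Section 5 treats finite gate times. All quoted numbers are evaluations of closed formulas.

## 2 Wire-coupled Penning traps

### 2.1 Basic properties

The axial displacement $z_j$ of electron $j=1,2$ induces a charge $q_j=\lambda_jz_j$ on its electrode. The electrodes and the wire form a passive reciprocal two-port. Its impedance matrix $Z(\omega)=R+iX$ is symmetric, and we use the convention $e^{-i\omega t}$. The port voltages are

$$V(t)=V^0(t)+\int\Lambda(t-t')\,q(t')\,dt',\qquad \tilde\Lambda(\omega)=-i\omega Z(\omega),\tag{3}$$

with a retarded kernel $\Lambda$. The thermal noise $V^0$ is Gaussian, with symmetrized spectrum

$$S_V=\hbar|\omega|\,n_T\,R(\omega),\qquad n_T=\coth\frac{\hbar|\omega|}{2k_BT}=2\bar n+1 .\tag{4}$$

A magnetic gradient at site $j$ exerts a force $F_j(t)\sigma_j$, where $\sigma_j\equiv\sigma_{z,j}$. The electrons obey

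$$m\ddot z_j+m\omega_j^2z_j=F_j(t)\sigma_j-\lambda_jV_j .\tag{5}$$

We make no Markov or rotating wave approximation before Section 5.

For a mirror-symmetric link, $\Omega=\lambda^2|X_{12}|/2m$ and $\gamma_z=\lambda^2n_TR_{11}/2m$. The definition in Eq. (1) therefore gives

$$N_{\max}=\frac{|X_{12}|}{\pi n_TR_{11}} .\tag{6}$$

For a uniform wire, this exceeds the approximate closed form in Eq. (1) by a factor between 2 and 8/3. We use the larger value (6) in all comparisons.

### 2.2 Attenuation of the link

Assume $R>0$, and define $U$ and the attenuation $\alpha$ by

$$U=\frac{|Z_{12}|^2}{\det R}=\frac1{\sinh^2\alpha}.\tag{7}$$

The number $\sqrt U$ is the $kQ$ product of circuit theory [17]. With $\Pi=\mathrm{diag}(1,-1)$, let

$$W=\tfrac12(Z\Pi+\Pi Z^\dagger)=\begin{pmatrix}R_{11}&-iX_{12}\\ iX_{12}&-R_{22}\end{pmatrix}.$$

The matrix $R^{-1}W$ has trace zero and determinant $-(1+U)$. The Hermitian matrix $R^{-1/2}WR^{-1/2}$ thus has eigenvalues $\pm\sqrt{1+U}$, and

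$$|x^\dagger Wy|\le\sqrt{1+U}\,\sqrt{x^\dagger Rx}\,\sqrt{y^\dagger Ry}\tag{8}$$

for all complex vectors $x,y$.

For port currents $I$, the incoming powers satisfy $P_1+P_2=I^\dagger RI$ and $P_1-P_2=I^\dagger W^TI$. The largest value of $(P_1-P_2)/(P_1+P_2)$ is therefore $\sqrt{1+U}=\coth\alpha$. Equivalently, the largest fraction of power that can cross the link is $e^{-2\alpha}$, a classical result [16,17]. It follows that lossless shunts at the ports do not change $U$.

## 3 Electron qubit gates

### 3.1 Spin-dependent forces

For the lower bound we allow much more control than in Eq. (5). Site $k$ may contain finitely many lossless oscillators, with canonical variables $\xi_k$ obeying $[\xi_{k,a},\xi_{k,b}]=i\hbar J_{ab}$. Its Hamiltonian is

$$H_k=\tfrac12\xi_k\cdot h_k(t)\xi_k+V_k\,\lambda_k(t)\cdot\xi_k-\sigma_k\,\phi_k(t)\cdot\xi_k ,$$

and its port charge is $q_k=\lambda_k\cdot\xi_k$. The real coefficients are arbitrary, except that $\lambda_k$ and $\phi_k$ vanish outside an interval $[t_0,t_1]$. The sites start in centred Gaussian states, uncorrelated with each other and with the link.

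We call this a *linear protocol*. The class includes pulse shaping, spin echoes, modulation of trap frequencies and electron heights, parametric amplification and auxiliary resonators. It includes thermal equilibrium as the limit in which the electrons are attached long before the pulse.

The spins are conserved and the remaining dynamics is linear. Hence

$$\frac1\hbar\int\phi_j\cdot\xi_j\,dt=\Phi_j+\sum_kA_{jk}\sigma_k ,\tag{9}$$

where the operator $\Phi_j$ is the value without forces and the $A_{jk}$ are real numbers. The Kubo formula gives $[\Phi_1,\Phi_2]=-i(A_{12}-A_{21})$.

The Magnus series ends at second order. For spin values $s_j=\pm1$, the interaction-picture propagator is $\exp(i\,s\cdot\Phi+\frac i2\,s\cdot As)$. A Gaussian average then shows that the spin density matrix element $\rho_{ss'}$ is multiplied by

$$\exp\Big[i\theta(s_1s_2-s_1's_2')+i\zeta(s_1s_2'-s_1's_2)-\tfrac12(s-s')\cdot\Gamma(s-s')\Big],\tag{10}$$

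with

$$\theta=\tfrac12(A_{12}+A_{21}),\qquad\zeta=\tfrac12(A_{12}-A_{21}),\qquad\Gamma_{jk}=\tfrac12\langle\{\Phi_j,\Phi_k\}\rangle .$$

We calibrate all pulses to $\theta=\pi/4$. The target $e^{i\pi\sigma_1\sigma_2/4}$ is locally equivalent to a CNOT gate. Put $G=\Gamma_{11}+\Gamma_{22}$. Summing the sixteen factors (10) against the target gives the process infidelity

$$\epsilon=1-\tfrac14\Big[1+(e^{-2\Gamma_{11}}+e^{-2\Gamma_{22}})\cos2\zeta+e^{-2G}\cosh4\Gamma_{12}\Big].$$

Since $|\Gamma_{12}|\le G/2$ and $e^{-2\Gamma_{11}}+e^{-2\Gamma_{22}}\le1+e^{-2G}$,

$$\epsilon\ge\frac{1-e^{-2G}}4+\frac{1-e^{-4G}}8\ge G-\tfrac32G^2,\qquad\text{and}\qquad\epsilon\le G\ \text{ if }\zeta=0 .\tag{11}$$

The middle expression increases with $G$, so it suffices to minimize $G$. We use $1/(2G)$ as the figure of merit. Section 5 shows that it reduces to $N_{\max}$ for fast pulses, so the two are normalized alike.

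### 3.2 The optimal gate

With $\lambda=\mathrm{diag}(\lambda_1,\lambda_2)$, Eq. (5) has the susceptibility $\chi=\chi'+i\chi''=K^{-1}$, where

$$K(\omega)=m\,\mathrm{diag}(\omega_j^2-\omega^2)-i\omega\lambda Z\lambda .$$

We assume that all modes are damped, so that $\chi$ and $n_T\chi''$ are bounded on the real axis.

**Result 1.** *Let $0<U(\omega_0)<\infty$, and let the coupling be weak enough for the trap frequencies (14) to be real. With these fixed traps, and starting from thermal equilibrium, there are pulses of duration $\tau$ with $\zeta=0$ and*

$$\lim_{\tau\to\infty}G=\frac\pi2\,\frac{n_T(\omega_0)}{\sqrt{U(\omega_0)}}=\frac1{2N_{\rm opt}} .\tag{12}$$

*Proof.* Take $F_j(t)=\bar F_j\,\tau^{-1/2}u(t/\tau)\cos\omega_0t$, with $u$ smooth, supported in $[0,1]$, and normalized by $\int u^2=2$. The two forces have the same profile and $\chi$ is symmetric, so $\zeta=0$.

Put $B=\omega\lambda R\lambda$. Then $\chi''=\chi B\chi^\dagger$, and by Eq. (4) the position noise has spectrum $\hbar n_T\chi''$ for $\omega>0$. As $\tau\to\infty$, the force spectrum concentrates at $\pm\omega_0$, and

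$$\hbar\theta\to\bar F_1\bar F_2\,\chi'_{12},\qquad\hbar\Gamma_{jj}\to\bar F_j^2\,n_T\chi''_{jj},$$

with everything evaluated at $\omega_0$. Choose the amplitudes so that the two limits $\Gamma_{jj}$ are equal and $\theta=\pi/4$. Then

$$G\to\frac\pi2\,n_T\frac{\sqrt{\chi''_{11}\chi''_{22}}}{|\chi'_{12}|} .$$

Now $\chi_{12}=-K_{12}/\det K$ and $\det\chi''=\det B/|\det K|^2$. For all trap frequencies, therefore,

$$\chi_{12}'^2+\chi_{12}''^2=U\,(\chi''_{11}\chi''_{22}-\chi_{12}''^2).\tag{13}$$

Equation (12) follows if we can arrange $\chi''_{12}=0$. To do so, set

$$m(\omega_j^2-\omega_0^2)=\omega_0\lambda_j^2(\kappa R_{jj}-X_{jj})\tag{14}$$

with a real parameter $\kappa$, so that $K_{jj}=(\kappa-i)B_{jj}$. Write $K_{12}=k\sqrt{B_{11}B_{22}}$ with $k=k_1-ik_2$. Positivity of $R$ gives $|k_2|<1$.

We have $\det K=B_{11}B_{22}[(\kappa-i)^2-k^2]$. Hence $\chi_{12}$ is real exactly when

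$$k_2\kappa^2-2k_1\kappa+k_2(|k|^2-1)=0 .$$

The discriminant is $4|k|^2(1-k_2^2)>0$, so a real root exists. ∎

The root of smaller modulus obeys $\kappa^2\le\big||k|^2-1\big|$. For a symmetric link with small loss, the detunings (14) are thus of order $\Omega$, which is far below $\omega_0$ in the designs of Ref. [1].

### 3.3 The limit for arbitrary linear control

**Result 2.** *Every linear protocol satisfies*

$$\sqrt{\Gamma_{11}\Gamma_{22}}\ge\mu\,|\theta|,\qquad\mu=\min\Big\{1,\ \inf_{\omega>0}\frac{n_T(\omega)}{\sqrt{1+U(\omega)}}\Big\}.\tag{15}$$

*In particular, $G\ge\pi\mu/2$.*

At a given frequency, the expressions in Eqs. (12) and (15) differ only by the factor $\sqrt{1+1/U}$.

*Proof.* We express both the phase and the noise through signals at the two ports. The equations of motion are

$$L_k\xi_k=\sigma_k\phi_k-\lambda_kV_k,\qquad L_k=J\frac d{dt}+h_k .$$

For $j=1,2$, solve the adjoint equations backwards from $w^{(j)}_k(t_1)=0$:

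$$L_kw_k^{(j)}=\delta_{jk}\phi_k-\lambda_kv_k^{(j)},\qquad p_k^{(j)}=\lambda_k\cdot w_k^{(j)},\qquad v^{(j)}(t)=\int\Lambda(t'-t)\,p^{(j)}(t')\,dt' .$$

This is a linear Volterra problem for real functions. Whenever $w(t_1)=0$, integration by parts gives

$$\int_{t_0}^{t_1}(w\cdot L_k\xi-\xi\cdot L_kw)\,dt=-w(t_0)\cdot J\xi(t_0).\tag{16}$$

Apply Eq. (16) to $w_k^{(j)}$ and $\xi_k$, and sum over $k$. The terms containing $\Lambda$ cancel. Comparison with Eq. (9) yields

$$\hbar A_{jk}=\int\phi_k\cdot w_k^{(j)}dt,\qquad\Phi_j=-\frac1\hbar\int p^{(j)}\cdot V^0dt+\sum_k\Phi_{jk},$$

where $\Phi_{jk}=w_k^{(j)}(t_0)\cdot J\xi_k(t_0)/\hbar$. The three contributions to $\Phi_j$ are independent. By Eq. (4),

$$\Gamma_{jj}=\Gamma_j^{\rm link}+\sum_k\langle\Phi_{jk}^2\rangle,\qquad\Gamma_j^{\rm link}=\frac1\hbar\int\frac{d\omega}{2\pi}\,|\omega|\,n_T\,\tilde p^{(j)\dagger}R\,\tilde p^{(j)} .\tag{17}$$

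Next apply Eq. (16) to the pair $w_k^{(1)},w_k^{(2)}$ at each site. With $\beta_k=w_k^{(1)}(t_0)\cdot Jw_k^{(2)}(t_0)$, we obtain

$$\hbar A_{21}=\int(p_1^{(2)}v_1^{(1)}-p_1^{(1)}v_1^{(2)})\,dt+\beta_1,\qquad\hbar A_{12}=\int(p_2^{(1)}v_2^{(2)}-p_2^{(2)}v_2^{(1)})\,dt-\beta_2 .$$

Add these equations and use $\tilde v^{(j)}=i\omega Z^\dagger\tilde p^{(j)}$. This gives

$$\theta=\frac1\hbar\int\frac{d\omega}{2\pi}(-i\omega)\,\tilde p^{(1)\dagger}W\tilde p^{(2)}+\frac{\beta_1-\beta_2}{2\hbar}.\tag{18}$$

By Eqs. (8) and (17) and the Cauchy–Schwarz inequality, the first term has modulus at most $\mu^{-1}(\Gamma_1^{\rm link}\Gamma_2^{\rm link})^{1/2}$.

For the second term, note that $[\Phi_{1k},\Phi_{2k}]=i\beta_k/\hbar$. The uncertainty relation then gives

$$\frac{|\beta_k|}{2\hbar}\le\big(\langle\Phi_{1k}^2\rangle\langle\Phi_{2k}^2\rangle\big)^{1/2}.$$

Since $\mu\le1$, one more application of Cauchy–Schwarz to the three contributions gives $|\theta|\le\mu^{-1}\sqrt{\Gamma_{11}\Gamma_{22}}$. ∎

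## 4 Normal conducting wires and trap arrays

### 4.1 A single wire

We model the wire as a ladder of series resistors $r_1,\dots,r_n$ with capacitors to ground between them. Continuous lines are limits of such ladders. Let $R_w=\sum r_i$, and let $c_i$ be the wire capacitance to the left of $r_i$. Define

$$\bar c=\sum_i\frac{r_i}{R_w}c_i,\qquad\Delta C^2=\sum_i\frac{r_i}{R_w}(c_i-\bar c)^2,\qquad\mu_w=\frac{2k_BT\,R_w\Delta C}{\hbar}.\tag{19}$$

A uniform wire has $\Delta C=C_w/\sqrt{12}$, and a single resistor has $\Delta C=0$.

**Result 3.** *For a ladder with $\Delta C>0$ and $x=\hbar\omega_0/2k_BT$, the infimum of $G$ over linear protocols obeys*

$$\frac\pi2\,\frac{\mu_w}{\sqrt{1+\mu_w^2}}\ \le\ \inf G\ \le\ \frac\pi2\,\mu_w\,(x\coth x)\,e^{(\omega_0R_wC_w)^2/2}.\tag{20}$$

For the gold wire of Ref. [1] at 100 mK and 100 MHz, the two bounds agree to about $2\times10^{-4}$.

*Proof.* Let $I_j(i)$ be the current in $r_i$ when a unit current enters port $j$ and the other port is open. Let $V_j$ be the corresponding voltage. The dissipated power gives $R_{jk}=\sum_ir_iI_j(i)^*I_k(i)$. By Lagrange's identity,

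$$\det R=\sum_{i<l}r_ir_l\,|I_1(i)I_2(l)-I_2(i)I_1(l)|^2 .$$

For fixed $i$, the combination inside the modulus is the current of a solution that carries no current through $r_i$. Its voltage there is $I_1V_2-I_2V_1$. This expression is constant along the ladder, because each element has a transfer matrix of unit determinant. At port 1 it equals $Z_{12}$. Hence

$$\frac1U=\sum_{i<l}r_ir_l\,|Y_{il}(\omega)|^2 ,$$

where $Y_{il}$ is the current that must be fed through $r_l$ to hold unit voltage at the open end next to $r_i$.

The function $Y_{il}$ is a polynomial in $-i\omega$. Its zeros are the free modes of an isolated RC section, and these relax without oscillation. Therefore

$$Y_{il}=-i\omega(c_l-c_i)\prod_\nu(1-i\omega t_\nu),\qquad t_\nu>0 .$$

To first order in $-i\omega$, each node voltage in the section has a coefficient of at most $R_wC_w$. Thus $\sum t_\nu\le R_wC_w$. Since $\sum_{i<l}r_ir_l(c_l-c_i)^2=R_w^2\Delta C^2$, we find at every frequency

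$$\varrho\le U^{-1/2}\le\varrho\,e^{(\omega R_wC_w)^2/2},\qquad\varrho=\omega R_w\Delta C.\tag{21}$$

All modes are damped. Indeed, an undamped oscillation would carry no current in any resistor. Its voltage would then vanish on an interior capacitor, and hence everywhere. Result 1 now gives the upper bound.

For the lower bound, put $f(\varrho)=\tanh(\mathrm{arsinh}\,\varrho)$. This function is increasing and concave, with $f(0)=0$. Since $n_T\ge\max\{1,\mu_w/\varrho\}$,

$$\frac{n_T}{\sqrt{1+U}}\ge\max\{1,\mu_w/\varrho\}\,f(\varrho)\ge f(\mu_w).\tag{22}$$

Result 2 completes the proof. ∎

*Comparison with the SWAP figure of merit:* Let $C=2C_0+C_w$. At low frequency, $|X_{12}|=1/\omega C$, $I_2(i)=-(C_0+c_i)/C$ and $I_1(i)=1+I_2(i)$. For a mirror-symmetric wire this gives

$$R_{11}+R_{12}=2R_w\frac{\Delta C^2}{C^2},\qquad R_{11}-R_{12}=\frac{R_w}2 .\tag{23}$$

The in-phase motion drives little current through the resistance, so it is heated less than the out-of-phase motion. Equation (6) contains the arithmetic mean of the two resistances (23), whereas Eq. (2) contains their geometric mean. The gain is

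$$\frac{N_{\rm opt}}{N_{\max}}=\frac{C}{4\Delta C}+\frac{\Delta C}{C}.\tag{24}$$

It grows without bound when the electrodes dominate the capacitance, or when one contact dominates the resistance.

### 4.2 A bus with idle electrons

Now join $M$ identical mirror-symmetric wires in series, with a trap at each junction. An idle electron with axial frequency $\omega_s$ acts as a lossless shunt capacitance

$$C_e(\omega)=\frac{\lambda^2}{m(\omega_s^2-\omega^2)},$$

which can have either sign. Let $\alpha_1$ and $\mu_w$ refer to one wire, with $\Delta C>0$.

**Result 4.** *For any fixed lossless shunts at the junctions, every linear protocol between the end sites has*

$$G\ge\frac\pi2\tanh(M\,\mathrm{arsinh}\,\mu_w).$$

*With suitably tuned idle electrons, long pulses reach $G=(\pi/2)\,n_T\sinh M\alpha_1$. For $M\mu_w$, $x$ and $\omega_0R_wC_w$ small, both expressions equal $(\pi/2)M\mu_w$ to leading order.*

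*Proof.* Each wire transmits at most a fraction $e^{-2\alpha_1}$ of the incoming power. The whole bus therefore has $\alpha\ge M\alpha_1$. The lower bound follows as in Eq. (22), now with $f(\varrho)=\tanh(M\,\mathrm{arsinh}\,\varrho)$.

For the construction, let $g_\pm+ib_\pm$ be the even and odd admittances of one wire at $\omega_0$. Add to each of its ends the shunt susceptance

$$b=-\frac{g_+b_-+g_-b_+}{g_++g_-}.$$

The product of the new even and odd admittances is then a positive number $Y_0^2$. We can write them as $Y_0\tanh(\psi/2)$ and $Y_0\coth(\psi/2)$ with $\mathrm{Re}\,\psi>0$. The transfer matrix is

$$\begin{pmatrix}\cosh\psi&Y_0^{-1}\sinh\psi\\Y_0\sinh\psi&\cosh\psi\end{pmatrix},$$

and its $M$th power is obtained by replacing $\psi$ with $M\psi$. For the bus, this gives

$$|Z_{12}|^2=\frac1{Y_0^2|\sinh M\psi|^2},\qquad\det R=\frac{\mathrm{Re}\coth\frac{M\psi}2\;\mathrm{Re}\tanh\frac{M\psi}2}{Y_0^2}=\frac{\sinh^2(M\,\mathrm{Re}\,\psi)}{Y_0^2|\sinh M\psi|^2}.$$

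Thus $\alpha=M\,\mathrm{Re}\,\psi=M\alpha_1$.

At each junction, the electrode and the idle electron together supply the susceptance $2b$. At low frequency this means $C_e\simeq-(C_0+C_w)$, which requires $\omega_s$ slightly below $\omega_0$. The shunts at the two ends do not affect $U$. All modes are damped for the same reason as before, and Result 1 applies. ∎

Each idle electron cancels the capacitance of its own cell, much as a loading coil compensates a telephone line. Without this tuning, Eq. (6) falls as $M^{-2}$. A chain of separately switched gates would also give an error linear in $M$, but it needs switches and pulses at every site.

**Table 1.** Figures of merit from wire noise alone, at 100 mK and 100 MHz. The basic link has the values of Ref. [1], $R_w=1$ mΩ and $C_0=C_w=10$ fF. Contacts and switches are treated as pure resistors at the midpoint. $N_{\rm opt}$ refers to long pulses.

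| Link | $N_{\max}$, Eq. (6) | $N_{\rm opt}$ | Gain |
|---|---|---|---|
| Basic link | $1.6\times10^6$ | $4.2\times10^6$ | 2.7 |
| With a 1 Ω contact | $1.6\times10^3$ | $1.3\times10^5$ | 82 |
| With a 100 Ω switch | 16 | $1.3\times10^4$ | 820 |
| Bus of 100 basic links | $1.8\times10^2$ | $4.2\times10^4$ | 230 |

## 5 Gates of finite duration

### 5.1 The optimal pulse

Consider a symmetric link with equal, fixed trap frequencies. We now use the usual heating model, which assumes the rotating wave approximation and white noise and neglects damping. For the normal modes $a_\pm=(a_1\pm a_2)/\sqrt2$,

$$\frac H\hbar=\sum_\pm\Big[\pm\Omega\,a_\pm^\dagger a_\pm+(e_\pm a_\pm^\dagger+{\rm h.c.})\Big]+\sum_j\sigma_j(f_ja_j^\dagger+{\rm h.c.}).\tag{25}$$

The $e_\pm$ are independent circular Gaussian noises with $\langle e_\pm(t)e_\pm^*(t')\rangle=\gamma_\pm\delta(t-t')$. The heating rates $\gamma_+<\gamma_-$ may include patch noise, and $\gamma_z=(\gamma_++\gamma_-)/2$.

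A pulse is *closed* if it leaves no spin-dependent displacement at time $\tau$. The gate is then independent of the initial motional state.

**Result 5.** *In the model (25), the infimum over closed pulses of duration $\tau$ is $G=\pi\gamma_*/2\Omega$. Here $\gamma_*$ is the unique root in $(0,\gamma_z)$ of*

$$\gamma_*^2=\gamma_+\gamma_-+(\gamma_z-\gamma_*)^2\Big(\frac\pi{\Omega\tau}\Big)^2 .\tag{26}$$

For $\Omega\tau\to0$ we recover $1/2G=N_{\max}$. For long pulses, $\gamma_*\to\sqrt{\gamma_+\gamma_-}$, in agreement with Result 1. For a single resistor and no other noise, $\gamma_+=0$ and

$$\frac1{2G}=N_{\max}\Big(1+\frac{\Omega\tau}\pi\Big).\tag{27}$$

In that case the gate becomes arbitrarily accurate even if $N_{\max}<1$.

*Proof.* Let $D=i\,d/dt$. The forces displace $a_\pm$ by $u_\pm^{(1)}\sigma_1\pm u_\pm^{(2)}\sigma_2$, where $(D\mp\Omega)u_\pm^{(j)}=f_j/\sqrt2$. With $y_j=(u_+^{(j)}-u_-^{(j)})/2\Omega$, we have

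$$u_\pm^{(j)}=(D\pm\Omega)y_j,\qquad f_j=\sqrt2\,(D^2-\Omega^2)y_j .\tag{28}$$

Closed pulses correspond exactly to functions $y_j$ that vanish, together with $\dot y_j$, at $0$ and $\tau$.

A mode driven by $f$ around a closed path $u$ acquires the phase $-\mathrm{Re}\int f^*u\,dt$. The noise adds $-2\,\mathrm{Re}\int e^*u\,dt$, which has variance $2\gamma\int|u|^2dt$. Equation (10) therefore holds with $\zeta=0$ and

$$G=2(Q[y_1]+Q[y_2]),\qquad\theta=-\Omega\,(E[y_1+y_2]-E[y_1-y_2]).$$

The two quadratic forms, with norms in $L^2(0,\tau)$, are

$$Q[y]=\gamma_+\|(D+\Omega)y\|^2+\gamma_-\|(D-\Omega)y\|^2,\qquad E[y]=\|Dy\|^2-\Omega^2\|y\|^2 .$$

For $\|y\|=1$, put $\nu=\langle y,Dy\rangle$ and $v=\|(D-\nu)y\|^2$. Wirtinger's inequality applied to $e^{i\nu t}y$ gives $v\ge\pi^2/\tau^2$. With $\delta=(\gamma_--\gamma_+)/2$, completing the square yields

$$\frac Q2\mp\gamma_*E=(\gamma_z\mp\gamma_*)\Big(\nu-\frac{\delta\,\Omega}{\gamma_z\mp\gamma_*}\Big)^2+\frac{(\gamma_z\mp\gamma_*)^2v+(\gamma_+\gamma_--\gamma_*^2)\Omega^2}{\gamma_z\mp\gamma_*}.$$

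Both signs give a non-negative value by Eq. (26), so $Q\ge2\gamma_*|E|$. Apply this to $y_1\pm y_2$ and use the parallelogram law. The result is $|\theta|\le\Omega G/2\gamma_*$.

Equality holds for

$$y_1=-y_2\propto e^{-i\nu t}\sin\frac{\pi t}\tau,\qquad\nu=\frac{\delta\,\Omega}{\gamma_z-\gamma_*}.\tag{29}$$

This function is a limit in $H_0^1(0,\tau)$ of smooth functions with compact support. Closed pulses therefore approach the bound. ∎

*Bounded forces:* The extremal (29) needs a kick at each end. It can be replaced by

$$y_1=-y_2=\mathcal A\,e^{-i\nu t}\sin^2\frac{\pi t}\tau,\qquad\mathcal A^2=\frac\pi{6\Omega\tau(\nu^2+v-\Omega^2)},\qquad v=\frac{4\pi^2}{3\tau^2}.\tag{30}$$

The forces (28) are then bounded, the pulse is closed, and $\theta=\pi/4$. Equation (26) and the value of $\nu$ apply with $\tau$ replaced by $\sqrt3\,\tau/2$.

### 5.2 Typical values and remaining errors

Reference [1] gives $\Omega/2\pi\simeq1$ MHz for electrodes of radius 10 μm at a distance of 100 μm, where $C=8.6$ fF. A 100 Ω switch at 100 mK then produces $\gamma_z\simeq3.5\times10^4\,{\rm s}^{-1}$ and $N_{\max}\simeq57$. For illustration we take $\gamma_+=1\,{\rm s}^{-1}$. The required gradient $B'$ oscillates near the axial frequency and follows from $|f|=\mu_BB'z_0/2\hbar$, with $z_0\simeq0.30$ μm.

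**Table 2.** Heating error of the pulse (30) for this link.

| $\tau$ | $\to0$ | 10 μs | 100 μs | $\to\infty$ |
|---|---|---|---|---|
| $G$ | $8.8\times10^{-3}$ | $4.9\times10^{-4}$ | $8.4\times10^{-5}$ | $6.6\times10^{-5}$ |
| Peak gradient | – | 23 T/m | 2.7 T/m | – |

Other noise sources limit the useful duration. The magnetic dephasing rate of about $10\,{\rm s}^{-1}$ estimated in Ref. [1] would add an error of order $10^{-4}$ at 10 μs and $10^{-3}$ at 100 μs. Drifts and anharmonic shifts of the axial frequency must be small compared with $1/\tau$, which calls for well-compensated planar traps [18]. These effects are not included in the tables.

## 6 Conclusion

The Johnson noise limit of a wire gate is set by the minimum attenuation of the link and its temperature. The heating rate of a single electron overestimates this limit, because it ignores the correlation of the noise at the two ends. A gate driven at the right frequency uses that correlation and needs no ground state cooling.

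For the plain gold wire of Ref. [1], the gain is only a factor of 2.7, and Result 3 shows that no linear protocol does better to leading order. The large gains occur for the resistive switches and long buses that a scalable array needs.

The lower bound does not cover measurements with feedback, non-Gaussian encodings or error correction. The optimum at finite time is established only for the two-mode model (25), and its extension to a bus remains open.
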